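\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Qbar}{\bar\Q}
\newcommand{\sY}{{}^\sigma Y}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Nm}{N}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[CM newforms in Calabi-Yau varieties]{Realizations of CM newforms of
arbitrary weight in Calabi-Yau varieties over $\Q$}
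\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazur and van Straten asked whether every newform of weight $k$ with rational
coefficients occurs in a Calabi-Yau variety of dimension $k-1$ over $\Q$.  We
treat forms with complex multiplication by a field of discriminant $-D<-4$.  The
answer is yes, in every weight, if the squares in the class group form a cyclic
group and $D$ has at most $16$ prime factors.  For an arbitrary class group it
is yes for all weights in an explicit arithmetic progression.  The varieties are
Galois-invariant crepant resolutions of quotients of Weil restrictions of
elliptic curves and K3 surfaces.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
A newform of weight $2$ with rational coefficients comes from an elliptic curve
over $\Q$.  In weight $k>2$, Deligne's construction finds the Galois
representation of a newform in a variety of dimension $k-1$, but the geometric
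genus of this variety grows with the level.  Mazur and van Straten asked whether
a Calabi-Yau variety can always be used when the coefficients are rational; see
\cite{elkies-schutt}, \cite{pr}.

\begin{defn}
A {\em Calabi-Yau variety} of dimension $n\ge1$ is a smooth projective
geometrically connected variety $X$ with trivial canonical bundle and
$H^i(X,\OO_X)=0$ for $0<i<n$.  If Gorenstein quotient singularities are allowed,
we call $X$ a {\em Calabi-Yau orbifold}.
\end{defn}

\begin{defn}
A newform $f=\sum a_mq^m$ is {\em rational} if all $a_m$ are in $\Q$.  Let
$\rho_{f,\ell}$ be its $\ell$-adic representation, normalized so that geometric
Frobenius at $p$ has trace $a_p$.  If $f$ has weight $n+1$, a variety $X$ over
$\Q$ {\em realizes} $f$ if $\rho_{f,\ell}$ is a subrepresentation of
$H^n(X_{\Qbar},\Q_\ell)$ for all $\ell$.
\end{defn}

Most known realizations were found by starting from a variety and identifying
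the form afterwards, as in Logan's construction of rigid threefolds of levels
$13$ and $78$ \cite{logan}.  Logan draws attention to the shortage of methods
that start from the form.  The natural place to look for one is among forms with
complex multiplication (CM), which include all rational newforms of odd weight
\cite{ribet}.  By a theorem of Sch\"utt \cite{schutt-cm}, an imaginary quadratic
field has a rational CM newform of weight $n+1$ exactly when $n$ kills its class
group, and the form is then unique up to twist.

Three general results are known for these forms.  Cynk and Hulek
\cite{cynk-hulek} treat the fields of class number $1$, in all weights.  Elkies
and Sch\"utt \cite{elkies-schutt} treat weight $3$, by exhibiting a K3 surface
for each of the $65$ known fields whose class group is killed by $2$.  Cynk and
Sch\"utt \cite{cynk-schutt} treat weight $4$ for the $16$ fields of class number
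$3$.  These results concern finitely many fields.  Here we put no bound on the
class number or on the weight.

Throughout, $K\subset\Qbar\subset\C$ is an imaginary quadratic field of
discriminant $-D$, with ring of integers $\OO$, class group $C$, class number
$h$ and Hilbert class field $H$.  We write $t$ for the number of primes dividing
$D$ and $C^2$ for the subgroup of squares in $C$.  We always assume $D>4$, so
that $\OO^\times=\{\pm1\}$.  The two excluded fields have class number $1$.

\begin{thm}\label{main}
Suppose that $C^2$ is cyclic and $t\le16$.  Then every rational newform with CM
by $K$, of any weight $k\ge2$, is realized by a Calabi-Yau variety of dimension
$k-1$ over $\Q$.
\end{thm}

The condition $t\le16$ holds whenever $D<10^{21}$.  Theorem \ref{main} is a
consequence of the following statement, which applies to every $K$.

\begin{thm}\label{general}
Put $n_0=h$ if $t=1$ and $n_0=h/2^{\min(t,16)-2}$ if $t\ge2$.  Let $f$ be a
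rational newform of weight $n+1\ge2$ with CM by $K$.
\begin{enumerate}
\item If $n_0\mid n$, then $f$ is realized by a Calabi-Yau orbifold of dimension
$n$ over $\Q$.
\item If $n_0\mid n$ and the odd part of $C$ is cyclic, then $f$ is realized by
a Calabi-Yau variety of dimension $n$ over $\Q$.
\item If $6h\mid n$, the conclusion of {\rm(2)} holds with no condition on $C$.
\end{enumerate}
\end{thm}

\begin{example}
Theorem \ref{main} gives fourfolds for the forms of weight $5$ with $D=39$ or
$D=260$, where $C$ is $\Z/4$ or $\Z/2\times\Z/4$.  It gives fivefolds for the
forms of weight $6$ attached to the fields of class number $5$, and more
generally it applies whenever $h$ is squarefree.
\end{example}

We do not settle the whole CM case.  When $C^2$ is not cyclic the lowest weight
is out of reach, and in particular weight $4$ with $D=4027$, left open in
\cite{cynk-schutt}, remains open.  Remark \ref{limits} explains why a different
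kind of variety would be needed.  We say nothing about forms without CM.

The idea of taking a Kummer-type quotient of a Weil restriction is due to Cynk
and Sch\"utt.  Two things have limited it.  First, as they point out
\cite[Section 4]{cynk-schutt}, in dimension $4$ a crepant resolution already
involves choices that Galois need not respect.  In Section \ref{sec:res} we
use the dihedral structure of $\Gal(H/\Q)$ to make an invariant choice in any
dimension.  Second, the Weil restriction of an elliptic curve has dimension $h$,
whereas forms exist as soon as $n$ is the exponent of $C$.  In Section
\ref{sec:k3} we remove the contribution of the $2$-torsion of $C$ by using K3
surfaces defined over small subfields of $H$.  Section \ref{sec:cm} recalls what
we need from CM theory, and Section \ref{sec:mod} identifies the modular forms.
No machine computation is used.

\section{Resolving quotients of Weil restrictions}\label{sec:res}
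In this section $F_0$ is a number field.

\begin{defn}
A {\em pair} $(Y,\iota)$ over a field is a Calabi-Yau variety with an involution
that acts as $-1$ on the volume form.  It is {\em divisorial} if the fixed locus
of $\iota$ is empty or of pure codimension $1$.
\end{defn}

For a divisorial pair, $Y/\iota$ and the branch divisor are smooth.  Every pair
of dimension $1$ or $2$ is divisorial, since at a fixed point $\iota$ acts on
the tangent space with determinant $-1$.

\begin{defn}\label{def-z}
Let $A$ be a finite product of finite extensions of $F_0$, and suppose that a
pair is given over each factor.  Each $\tau\in\Omega=\Hom_{F_0}(A,\Qbar)$ gives
a pair $(Y_\tau,\iota_\tau)$ over $\Qbar$, and Weil restriction gives a model
$R$ of $\prod_\tau Y_\tau$ over $F_0$.  Let $G$ be the group of products of an
even number of the $\iota_\tau$.  It is Galois stable, so
$$Z_A=R/G$$
is defined over $F_0$.  All the $\iota_\tau$ induce the same involution $\iota$
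of $Z_A$, which is therefore also defined over $F_0$.
\end{defn}

\begin{lemma}\label{orbifold}
$Z_A$ is a Calabi-Yau orbifold, and $\iota$ acts as $-1$ on its volume form.
\end{lemma}

\begin{proof}
The group $G$ preserves the product of the volume forms.  Hence $Z_A$ has
Gorenstein quotient singularities and trivial canonical sheaf.  The space
$H^*(R_{\Qbar},\OO)$ has a basis indexed by the subsets $S\subseteq\Omega$,
namely the products of the top classes of the $Y_\tau$ for $\tau\in S$.  By Serre
duality $\iota_\tau$ changes the sign of this product exactly when $\tau\in S$.
So only $S=\emptyset$ and $S=\Omega$ give invariants of $G$.
\end{proof}

\begin{prop}\label{resolve}
Suppose that the pairs are divisorial, and that $\Omega$ can be identified with
$\Z/m$ so that $\Gal(\Qbar/F_0)$ acts by maps $x\mapsto\pm x+b$.  Then $Z_A$ has
a projective crepant resolution $X$ over $F_0$ to which $\iota$ lifts, and
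$(X,\iota)$ is a pair.  If $m=2$, it is divisorial.
\end{prop}

\begin{proof}
We may assume $m\ge2$.  The variety $Z_A$ is a double cover of the smooth
variety $P=\prod Y_\tau/\iota_\tau$.  Let $B_\tau\subset P$ be the pullback of
the branch divisor of the factor $\tau$, and put $B_I=\sum_{\tau\in I}B_\tau$.
By an {\em arc} we mean a nonempty proper subset of $\Z/m$ consisting of
consecutive elements.  Define an ideal sheaf on $P$ by
$$\mathcal I=\prod_{I\text{ an arc}}
\bigl(\OO_P(-B_I)+\OO_P(-B_{\Omega\setminus I})\bigr).$$
Galois permutes the arcs, so $\mathcal I$ is defined over $F_0$.  Let $X$ be the
normalization of the blowup of $Z_A$ along $\mathcal I\OO_{Z_A}$.  It is
projective and defined over $F_0$, and $\iota$ lifts to it because $\mathcal I$
comes from $P$.

We check smoothness and crepancy over $\Qbar$.  Number $\Omega$ as $1,\dots,m$.
Near a given point of $P$, write $Y_i$ as $y_i^2=x_i$, where $x_i$ is a local
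equation of the branch divisor.  If the point is on $B_i$ then $dx_i\ne0$ there;
if not, we arrange this by multiplying $x_i$ by the square of a unit.  Then
$(x_1,\dots,x_m)$ is a smooth map to $\A^m$ near the point.  Under it, $Z_A$ and
$\mathcal I$ are the pullbacks of
$$Z_0:\ y^2=x_1\cdots x_m\qquad\text{and}\qquad
\mathcal I_0=\prod_I\Bigl(\prod_{i\in I}x_i,\ \prod_{i\notin I}x_i\Bigr).$$
Blowing up and normalizing commute with smooth base change, so it is enough to
consider $Z_0$.

This is the toric variety of the positive orthant for the lattice
$$\Lambda=\{u\in\Z^m: u_1+\dots+u_m\text{ is even}\}.$$
The valuation given by $u$ takes the value $u_i$ on $x_i$ and
$\nu(u)=\frac12\sum u_i$ on $y$.  The normalized blowup of $\mathcal I_0$
corresponds to the subdivision of the orthant by the hyperplanes
$\sum_{i\in I}u_i=\nu(u)$, for the arcs $I$.  Put $z_a=u_1+\dots+u_a$, with
$z_0=0$.  Then $(z_1,\dots,z_{m-1},\nu)$ identifies $\Lambda$ with $\Z^m$, and
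the slice $\nu=1$ of the orthant is the simplex
$$\Delta:\ 0\le z_1\le\dots\le z_{m-1}\le2.$$
An arc and its complement give the same hyperplane, and one of the two omits
$m$.  So the hyperplanes meet the slice in
$$z_b-z_a=1\qquad(0\le a<b\le m-1).$$

Now consider the arrangement of all hyperplanes $z_b-z_a\in\Z$ with
$0\le a<b\le m-1$.  It contains the facets of $\Delta$.  In the interior of
$\Delta$ we have $0<z_b-z_a<2$, so the only members meeting the interior are the
ones just listed.  The cells of our subdivision of $\Delta$ are therefore
chambers of this arrangement.  But those chambers are the integer translates of
the simplices
$$0\le z_{\pi(1)}\le\dots\le z_{\pi(m-1)}\le1,$$
where $\pi$ is a permutation, and these are unimodular.  Thus each maximal cone
is generated by a basis of $\Lambda$ on which $\nu=1$.  This proves smoothness.
The volume form $dx_1\cdots dx_m/y=y\prod dx_i/x_i$ has order $\nu(u)-1=0$ along
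the divisor of each generator $u$, so the resolution is crepant.

Quotient singularities are rational, so Lemma \ref{orbifold} shows that
$(X,\iota)$ is a pair.  If $m=2$, the resolution of $Z_0$ has two charts, with
coordinates $(x_i,y/x_i)$, and in each of them $\iota$ is a reflection.
\end{proof}

\begin{remark}
For $m=2$ this is the inductive step of \cite{cynk-hulek}, and for $m=3$ it is
the resolution of \cite{cynk-schutt}.  The triangulation of a dilated simplex by
alcoves is classical; see \cite[Chapter III]{kkms}, \cite{lp}.  What matters here
is that it is invariant under the dihedral group.
\end{remark}

\begin{cor}\label{tower}
Suppose that the odd part of $C$ is cyclic.  Let $F\subset H$ be a field not
containing $K$, let $(Y,\iota)$ be a divisorial pair over $F$, and form $Z_A$
over $\Q$ from $r$ copies of this pair, with $A=F^r$.  Then there are a pair
$(X,\iota)$ over $\Q$ and an $\iota$-equivariant birational morphism $X\to Z_A$
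over $\Q$.
\end{cor}

\begin{proof}
Since $K\not\subset F$, the group $\Gal(\Qbar/K)$ acts transitively on
$\Hom(F,\Qbar)$ and identifies this set with the quotient $C'=\Gal(FK/K)$ of $C$.
An automorphism of $\Qbar$ that is nontrivial on $K$ acts on $C$ by inversion.
We can choose one that fixes $F$, so $\Gal(\Qbar/\Q)$ acts on $C'$, written
additively, by maps $x\mapsto\pm x+b$.  Every quotient group of $C'$ is thus a
Galois set and corresponds to a subfield of $F$.  A composition series of the
Sylow $2$-subgroup of $C'$ gives a tower of quadratic extensions
$F=F_1\supset F_2\supset\dots\supset F_q$, such that $\Hom(F_q,\Qbar)$ is a cyclic
group of odd order on which Galois acts by maps $x\mapsto\pm x+b$.

We apply Proposition \ref{resolve} repeatedly.  First we use it $r-1$ times for
the algebra $F\times F$ over $F$, to combine the $r$ copies.  Next we use it for
each $F_i/F_{i+1}$.  All these steps have $m=2$, so the pair remains divisorial.
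Finally we use it for $F_q/\Q$.  The construction of Definition \ref{def-z} makes
sense for any projective varieties with involution.  It is transitive in towers
and preserves equivariant birational morphisms, so the last pair maps to $Z_A$.
\end{proof}

\section{Complex multiplication}\label{sec:cm}
We write $G_F=\Gal(\Qbar/F)$, and $c\in G_\Q$ for complex conjugation.  Let
$\A_\Q$ and $\A_K$ be the rings of finite adeles.  The reciprocity map
$\rec:\A_K^\times\to G_K^{\rm ab}$, normalized to send uniformizers to arithmetic
Frobenius elements, is surjective with kernel $K^\times$.  We say that $s$
{\em represents} $\sigma\in G_K$ if $\sigma$ maps to $\rec(s)$.

\begin{defn}
A {\em CM block} is an elliptic curve with CM by $\OO$, or a K3 surface of Picard
number $20$ whose transcendental Hodge structure has endomorphism algebra $K$.
If $Y$ is a CM block of dimension $w$ over $\Qbar$, let
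$T(Y)\subseteq H^w(Y(\C),\Z)$ be $H^1$ or the transcendental lattice,
respectively.  We make $T(Y)_\Q$ a one-dimensional $K$-vector space by letting
$a\in K$ act on $H^{w,0}$ as multiplication by $a$.
\end{defn}

Each $\sigma\in G_\Q$ induces an isomorphism
$\sigma_*:T(Y)\otimes\hat\Z\to T(\sY)\otimes\hat\Z$ in \'etale cohomology, and
$\sY$ is again a CM block.  The map $c_*$ comes from an antiholomorphic
homeomorphism, so it is given by a $K$-antilinear isomorphism
$T(Y)\to T({}^cY)$.  For $\sigma\in G_K$ we have the main theorem of complex
multiplication.

\begin{thm}[{\cite[Theorem II.8.2]{silverman}, \cite{rizov}}]\label{cm}
If $s$ represents $\sigma\in G_K$, there is a $K$-linear isomorphism
$\eta:T(Y)_\Q\to T(\sY)_\Q$ such that $\sigma_*=\eta\circ s^w$ on
$T(Y)\otimes\A_\Q$.
\end{thm}

The case $w=2$ follows from the case $w=1$.  Indeed, by \cite{si} an algebraic
correspondence identifies $T(Y)_\Q$ with the part of $H^1(E)\otimes H^1(E)$ on
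which the two actions of $K$ agree, where $E$ has CM by $\OO$.

\begin{remark}\label{twisted}
For a K3 surface we also use the map $\sigma_\sharp$ on $H^2(Y,\hat\Z(1))$, which
is $\sigma_*$ times the cyclotomic character.  It is an isometry, and it takes
$\NS(Y)$ to $\NS(\sY)$ and ample classes to ample classes.  For $\sigma$
represented by $s$, the cyclotomic character is a rational multiple of
$(s\bar s)^{-1}$.  So on $T(Y)\otimes\A_\Q$ we have
$$\sigma_\sharp=\eta\circ(s/\bar s),$$
where now $\eta:T(Y)_\Q\to T(\sY)_\Q$ is a Hodge isometry.
\end{remark}

The next lemma collects standard facts on the side of modular forms; compare
\cite{schutt-cm}.

\begin{lemma}\label{hecke}
Let $f$ be a rational newform of weight $n+1\ge2$ with CM by $K$.  Then $n$ kills
$C$.  There is a continuous character $\hat\psi:G_K\to\hat\OO^\times$ such that:
\begin{enumerate}
\item $\hat\psi(\sigma)\in s^nK^\times$ if $s$ represents $\sigma$;
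\item $\hat\psi(c\sigma c)=\overline{\hat\psi(\sigma)}$;
\item the trace of $\rho_{f,\ell}$ is the $\ell$-component of
$\hat\psi+\overline{\hat\psi}$ on $G_K$, and is $0$ outside $G_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{ribet}, $f$ comes from a Hecke character $\psi$ of $K$ with
$\psi(\alpha\OO)=\alpha^n$ for $\alpha\equiv1$ modulo the conductor.  If
$p=\fp\bar\fp$ is split and prime to the level, then $\psi(\fp)$ and
$\psi(\bar\fp)$ are the roots of a rational quadratic polynomial.  Some power of
$\psi(\fp)$ lies in $K$ and generates a positive power of $\fp$, so it is not
rational.  Hence $\psi(\fp)\in K$ and $\psi(\bar\fp)=\overline{\psi(\fp)}$.  Such
primes meet every ray class, so $\psi$ takes values in $K$.  Then $\psi(\fa)$
generates $\fa^n$, and $n$ kills $C$.

Extend $\psi$ to a locally constant character $\A_K^\times\to K^\times$ with
$\psi(\alpha)=\alpha^n$ for $\alpha\in K^\times$, and put
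$\hat\psi(\rec s)=s^n/\psi(s)$.  The $\ell$-component of $\hat\psi$ takes geometric
Frobenius at $\fp$ to $\psi(\fp)$ for almost all $\fp$.  Now (1) is clear, and
(2) and (3) follow from the Chebotarev density theorem.
\end{proof}

\section{K3 surfaces over small fields}\label{sec:k3}
Put $j=\min(t,16)-1$.  The aim of this section is the following result.

\begin{thm}\label{k3}
There are a field $F\subset H$ not containing $K$, of degree dividing $h/2^j$,
and a pair $(Y,\iota)$ over $F$ such that $Y$ is a CM block of dimension $2$.
\end{thm}

Descent of K3 surfaces by means of CM theory and the Torelli theorem has been
studied by Valloni \cite{valloni}; see also \cite{schutt-fields}.  Below the
Hilbert class field, Galois is forced to act nontrivially on the N\'eron-Severi
group \cite{elkies-schutt}.  We will supply this action by reflections, one for
each of $j$ ramified primes.

For an even lattice $L$ we write $Q(x)=(x,x)/2$, $L_p=L\otimes\Z_p$, and
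$A_L=L^\vee/L$ with its quadratic form.  Let $T$ be an ideal $\fa\subset\OO$ with
the form $Q(x)=\Nm(x)/\Nm(\fa)$.  Then $A_T=\fd^{-1}\fa/\fa$, where $\fd$ is the
different, generated by $\delta=\sqrt{-D}$.  We will use the congruence
\begin{equation}\label{trace}
\bar y\equiv-y\pmod{\hat\OO}\qquad\text{for }y\in\fd^{-1}\hat\OO,
\end{equation}
which holds because $y+\bar y\in\hat\Z$.

\begin{defn}
Let $p\mid D$, let $\fp$ be the prime above $p$, and let $\pi$ be a uniformizer
of $K_\fp$.  Define $e_p\in O(A_T)$ to be multiplication by $\pi/\bar\pi$ on the
$p$-part of $A_T$ and the identity on the other parts.
\end{defn}

\begin{lemma}\label{ep}
The $e_p$ do not depend on the choice of $\pi$, and they generate a group
$(\Z/2)^t$.  If $s\in\A_K^\times$ and $s/\bar s\in\hat\OO^\times$, then $s/\bar s$
acts on $A_T$ as $\prod e_p^{v_\fp(s)}$.  In particular,
$-1=\prod e_p^{v_p(D)}$.
\end{lemma}

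\begin{proof}
We have $\OO_\fp=\Z_p[\pi]$ and $\fd\OO_\fp=(\pi-\bar\pi)$.  So
$u/\bar u\equiv1\bmod\fd$ for every unit $u$, while
$\pi/\bar\pi\not\equiv1\bmod\fd$.  Also $\pi^2/p$ is a unit, so $e_p^2=1$.  For
the last statement take $s=\delta$.
\end{proof}

Let $p_0=2$ if $8\mid D$, and otherwise let $p_0$ be an odd prime dividing $D$.
In both cases $v_{p_0}(D)$ is odd.  Choose $j$ further distinct prime divisors
$p_1,\dots,p_j$ of $D$; they satisfy $v_{p_i}(D)\le2$.  By the lemma, the group
$$\bar\Sigma=\langle-1,e_{p_1},\dots,e_{p_j}\rangle\subseteq O(A_T)$$
has order $2^{j+1}$.  The classes of $\fp_1,\dots,\fp_j$ generate a subgroup
$C_0\subseteq C$ of order $2^j$.  Indeed, if $\prod_{i\in S}\fp_i=\alpha\OO$, then
$\alpha/\bar\alpha=\pm1$ acts on $A_T$ as $\prod_{i\in S}e_{p_i}$, so $S$ is
empty.

\begin{prop}\label{lattice}
For a suitable ideal $\fa$, there are an even positive definite lattice $M$ of
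rank $18$, an isometry $A_M\cong A_T$, and commuting reflections
$r_1,\dots,r_j$ of $M$ such that $r_i$ acts on $A_M$ as $e_{p_i}$.
\end{prop}

\begin{proof}
By genus theory \cite{cox}, the Hilbert symbols $(\Nm\fa,-D)_p$ for $p\mid D$ can
be prescribed arbitrarily, subject to their product being $1$.  Leaving the
symbol at $p_0$ free, choose $\fa$ so that $T\otimes\Q_p$ represents $p$ for
$p=p_1,\dots,p_j$.

Let $L=T\oplus E_8\oplus E_8$, with $E_8$ positive definite, and let
$W=L\otimes\Q$.  A positive definite rational quadratic space of dimension at
least $4$ represents every positive rational number.  Since $j\le15$, we can
therefore choose successively pairwise orthogonal vectors $v_1,\dots,v_j\in W$
with $Q(v_i)=p_i$.

Call a lattice in a nondegenerate $p$-adic quadratic space {\em maximal} if it is
maximal among those on which $Q$ takes values in $\Z_p$.  Every submodule on
which $Q$ is integral lies in a maximal lattice, and any two maximal lattices in
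the same space are isometric \cite[82:18, 91:2]{omeara}.  Each $L_p$ is maximal.
To see this, note that a unimodular summand splits off from any integral
overlattice, that $T_p$ is unimodular if $p$ splits, and that otherwise $T_p$
contains all vectors of $T\otimes\Q_p$ with integral $Q$.  For every $p$ we now
choose a lattice $M_p\subset W\otimes\Q_p$ containing all the $v_k$, together with
an isometry $L_p\to M_p$.

If $p$ is not one of $p_1,\dots,p_j$, take any maximal lattice containing the
$v_k$, with $M_p=L_p$ for almost all $p$.

Let $p=p_i$.  Using a generator of $\fa\OO_\fp$, identify $T_p$ with $\OO_\fp$, so
that $Q$ is a unit times the norm.  By the choice of $\fa$ there is a uniformizer
$\pi$ with $Q(\pi)=p$.  Its orthogonal complement in $L_p$ is
$$\Z_p\cdot(\pi\delta/p)\ \oplus\ (E_8\oplus E_8)_p.$$
Since $Q(\pi\delta/p)=D/p$ has valuation $0$ or $1$, this is a maximal lattice in
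$\pi^\perp$.  By Witt's theorem some isometry of $W\otimes\Q_p$ takes $\pi$ to
$v_i$.  After composing it with an isometry of $v_i^\perp$, we may assume that it
takes this maximal lattice to one containing the $v_k$ for $k\ne i$.  Let $M_p$
be the image of $L_p$.

Let $M\subset W$ be the lattice with localizations $M_p$.  The local isometries
identify $A_M$ with $A_L=A_T$.  Put
$$r_i(x)=x-\frac{(x,v_i)}{p_i}\,v_i.$$
These reflections commute.  For $p\ne p_i$ we have $r_i(x)-x\in\Z_pv_i\subset M_p$
for all $x\in M_p^\vee$, so $r_i$ preserves $M_p$ and is trivial on the $p$-part
of $A_M$.  For $p=p_i$ it corresponds to the reflection of $L_p$ in $\pi$.  That
reflection is trivial on $E_8\oplus E_8$ and is $y\mapsto-(\pi/\bar\pi)\bar y$ on
$\OO_\fp$.  It preserves $L_p$, and by \eqref{trace} it induces $e_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{k3}]
We use the standard theory of K3 surfaces, for which see \cite{huybrechts}.  Let
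$U$ be the hyperbolic plane and $N=U\oplus M(-1)$.  Gluing $N$ and $T$ along
$A_M\cong A_T$ gives an even unimodular lattice of signature $(3,19)$.  By the
surjectivity of the period map there is a K3 surface $Y$ with $\NS(Y)=N$ and
$T(Y)=T$, with this gluing and with the given action of $K$.  It is defined over
$\Qbar$ \cite{si}.

Extend $-1_M,r_1,\dots,r_j$ to $N$ by the identity on $U$.  They generate a group
that preserves the positive cone and maps isomorphically onto $\bar\Sigma$.  The
group of all isometries of $N$ preserving the positive cone is the semidirect
product of the Weyl group and the stabilizer of the ample cone, and the Weyl
group acts trivially on $A_N$.  Projecting to the stabilizer, we obtain a group
$\Sigma\subset O(N)$ that preserves the ample cone and maps isomorphically onto
$\bar\Sigma$.

Let $\mathcal G$ be the set of pairs $(\sigma,\phi)$, where $\sigma\in G_\Q$ and
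$\phi:\sY\to Y$ is an isomorphism such that $\phi_*\sigma_\sharp$ acts on $N$ by
an element of $\Sigma$.  It is a group of semilinear automorphisms of $Y$.  By
the Torelli theorem and the isomorphism $\Sigma\cong\bar\Sigma$, the elements of
$\mathcal G$ above $\sigma$ correspond bijectively to the Hodge isometries
$\theta:T(\sY)\to T$ for which $\theta\sigma_\sharp$ acts on $A_T$ by an element
of $\bar\Sigma$.  The only Hodge isometries of $T$ are $\pm1$.  Hence the kernel
of $\mathcal G\to G_\Q$ is $\{1,\iota\}$, where $\iota$ acts as $-1$ on $T$ and on
the volume form.

We next find elements of the image.  Let $H_0\subseteq H$ be the fixed field of
$C_0$.  Any $\sigma\in G_{H_0}$ is represented by an idele $s$ that is a unit away
from $\fp_1,\dots,\fp_j$.  Then $s/\bar s\in\hat\OO^\times$, so the isometry $\eta$
of Remark \ref{twisted} maps $T$ onto $T(\sY)$.  By Lemma \ref{ep},
$\eta^{-1}\sigma_\sharp=s/\bar s$ acts through $\bar\Sigma$.  So the image contains
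$G_{H_0}$.

The image also contains an element outside $G_K$.  Since $c_\sharp$ is an
antilinear isometry, we can identify $T({}^cY)$ with $\bar\fa$, as a lattice with
$K$-action, so that $c_\sharp$ becomes $x\mapsto\bar x$.  Let $s$ be an idele
generating $\fa$, let it represent $\sigma'$, and put $\sigma=\sigma'c$.
Multiplication by $s/\bar s$ takes $\bar\fa\hat\OO$ to $\fa\hat\OO$.  So Remark
\ref{twisted}, applied to ${}^cY$ and $\sigma'$, gives a Hodge isometry
$\eta:T\to T(\sY)$ with
$$\eta^{-1}\sigma_\sharp(sy)=s\bar y.$$
By \eqref{trace} this acts on $A_T$ as $-1\in\bar\Sigma$.

The image of $\mathcal G$ is therefore $G_F$ for a field $F\subset H_0$ not
containing $K$.  Its degree $[F:\Q]=[FK:K]$ divides $[H_0:K]=h/2^j$.

It remains to split $\mathcal G\to G_F$.  Choose a model of $Y$ over a number
field $F'\supseteq F$ such that $G_{F'}$ acts trivially on $N$, and a volume form
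$\omega_0$ on this model.  The model gives a lift of $G_{F'}$ to $\mathcal G$ that
fixes $\omega_0$.  The group $\mathcal G$ acts semilinearly on the line
$\mathcal L=\Qbar\,\omega_0$, with $\iota$ acting as $-1$.  So $G_F$ acts
semilinearly and continuously on $\mathcal L\otimes\mathcal L$.  By Hilbert's
Theorem 90 it fixes a nonzero vector, which we may write as $\omega\otimes\omega$.
Every element of $\mathcal G$ takes $\omega$ to $\pm\omega$, and so the stabilizer
of $\omega$ maps isomorphically onto $G_F$.  This section agrees with our lift of
$G_{F'}$ on the open subgroup that fixes $\omega/\omega_0$.  It is thus a
continuous descent datum, and it is effective because $Y$ is projective.  Finally
$\iota$ is central in $\mathcal G$, so it is defined over $F$ on the resulting
model.
\end{proof}

\begin{remark}
If $C$ is killed by $2$ and $t\le16$, then $F=\Q$.  With Proposition \ref{twist}
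below, this recovers the realizations of \cite{elkies-schutt} for $D>4$ without a
search, although it does not give their equations.
\end{remark}

\section{Proving modularity}\label{sec:mod}
We have not kept track of the twists of our elliptic curves and K3 surfaces.
The next proposition shows that a single quadratic twist at the end corrects for
all of them.

\begin{prop}\label{twist}
Form $Z_A$ over $\Q$ from pairs whose underlying varieties are CM blocks, and let
$n=\dim Z_A$.  Let $X$ be $Z_A$, or a projective resolution of $Z_A$ over $\Q$ to
which $\iota$ lifts.  Then every rational newform $f$ of weight $n+1$ with CM by
$K$ is realized by the twist of $X$ by some character
$\varepsilon:G_\Q\to\{1,\iota\}$.
\end{prop}

\begin{proof}
Each $\iota_\tau$ acts as $-1$ on $T(Y_\tau)$.  So
$\bigotimes_\tau T(Y_\tau)_\Q$ lies in $H^n(R,\Q)^G=H^n(Z_A,\Q)$, and $\iota$ acts
on it as $-1$.  The cohomology of $Z_A$ injects into that of $X$, because $Z_A$
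satisfies Poincar\'e duality with rational coefficients.  Let $V$ be the subspace
of the tensor product on which the actions of $K$ through the various factors
all agree.  The tensor product is free of rank $1$ over $\bigotimes_\tau K$, so
$V$ has dimension $1$ over $K$.

An element $\sigma\in G_\Q$ acts on the tensor product with $\A_\Q$-coefficients
by sending the factor $\tau$ to the factor $\sigma\tau$ through $\sigma_*$, up to
the sign in the K\"unneth formula.  These maps are all $K$-linear if
$\sigma\in G_K$, and all antilinear otherwise.  Hence $V\otimes\A_\Q$ is stable,
$G_K$ acts on it by a continuous character $\chi:G_K\to\hat\OO^\times$, and the
other elements of $G_\Q$ act antilinearly.  In particular they have trace $0$, and
$\chi(c\sigma c)=\overline{\chi(\sigma)}$.

Let $s$ represent $\sigma\in G_K$.  By Theorem \ref{cm}, applied to each factor,
$\sigma$ acts on $V\otimes\A_\Q$ as $s^n$ followed by $\pm\bigotimes\eta_\tau$.
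The latter restricts to a $K$-linear automorphism of $V$.  Thus
$\chi(\sigma)\in s^nK^\times$.  Comparing with Lemma \ref{hecke}, we see that
$\varepsilon=\hat\psi/\chi$ takes values in
$$K^\times\cap\hat\OO^\times=\{\pm1\}$$
and satisfies $\varepsilon(c\sigma c)=\varepsilon(\sigma)$.  Since
$G_\Q=G_K\rtimes\langle c\rangle$, it extends to a character of $G_\Q$ with
$\varepsilon(c)=1$.

Identify $\{\pm1\}$ with $\{1,\iota\}$.  The cohomology of the twist of $X$ by
$\varepsilon$ contains $V\otimes\Q_\ell\otimes\varepsilon$, which has the same
trace as $\rho_{f,\ell}$.  As $\rho_{f,\ell}$ is irreducible \cite{ribet}, the two
are isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
If $t=1$, let $Y$ be an elliptic curve with CM by $\OO$ over the field $F$
generated by its $j$-invariant, and let $\iota=-1$.  Here $F\subset H$ has degree
$h$ and does not contain $K$.  If $t\ge2$, take $F$ and $(Y,\iota)$ from Theorem
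\ref{k3}.  In both cases the pair is divisorial and $[F:\Q]\dim Y$ divides $n_0$.

Suppose that $n_0\mid n$.  Then we can choose $r$ so that $Z_A$, for $A=F^r$, has
dimension $n$.  Part (1) follows from Lemma \ref{orbifold} and Proposition
\ref{twist}, and part (2) from Corollary \ref{tower} and Proposition \ref{twist}.

For (3) we avoid singularities by using Lieberman's Enriques involution.  Let $E$
be an elliptic curve with CM by $\OO$ over a field of degree $h$.  Its scheme of
points of order $2$ is the spectrum of an algebra $A_0$ of degree $3h$ over $\Q$.
Over each factor of $A_0$ the curve has a point $P$ of order $2$.  Let $Y$ be the
Kummer surface of $E\times E$ over that factor, and let $\iota$ be induced by
$$(x,y)\mapsto(-x+P,\ y+P).$$
This is an involution that acts as $-1$ on the volume form.  It has no fixed
points, since $(-x+P,y+P)=\pm(x,y)$ would force $P=0$.  So for
$A=A_0^{\,n/6h}$ the group $G$ acts freely, and $Z_A$ is a Calabi-Yau variety of
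dimension $n$.  We conclude by Proposition \ref{twist}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The odd parts of $C$ and $C^2$ are equal, so the former is cyclic.  By Lemma
\ref{hecke} the exponent $e$ of $C$ divides $k-1$.  In view of Theorem
\ref{general}(2), it suffices to show that $e=n_0$.  By genus theory
$|C^2|=h/2^{t-1}$.  If $t=1$, then $C=C^2$ is cyclic and $e=h$.  If $t\ge2$, then
$e$ is even and $C^2$ has exponent $e/2$.  As $C^2$ is cyclic, we get
$e=2|C^2|=h/2^{t-2}$, which is $n_0$ because $t\le16$.
\end{proof}

\begin{remark}\label{limits}
Apart from the value of the constant $16$, the hypotheses of Theorem \ref{main}
are needed for any construction of the form $Z_A$ from CM blocks.  An elliptic
curve with CM by $K$ requires a field of degree at least $h$, and a K3 surface of
Picard number $20$ with CM by $K$ requires one of degree at least $|C^2|$
\cite{schutt-fields}.  Thus $\dim Z_A\ge\min(h,2|C^2|)$, which exceeds the
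exponent of $C$ when $C^2$ is not cyclic.  Moreover, the field of definition of
the N\'eron-Severi group, together with $K$, generates a field containing $H$
\cite{elkies-schutt}.  Finite subgroups of $GL_{20}(\Z)$ have bounded order, so
$h/\dim Z_A$ is bounded, and some bound on $t$ is unavoidable.
\end{remark}

\end{document}
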